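\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\UT}{{\sf UT}_H(\delta)}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Upper tails in sparse random regular graphs]{A short proof of the upper tail asymptotics for regular subgraph counts in sparse random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a connected $\Delta$-regular graph and let $p=d/n$. Basak and Karmakar recently found the logarithmic asymptotics of the upper tail of the number of copies of $H$ in a random $d$-regular graph on $n$ vertices, whenever $p\ll1$ and $np^{\Delta/2}\gg(\log n)^{1/(v_H-2)}$. We give a short, self-contained proof of their theorem in this whole range. We count the subgraphs responsible for the upper tail by their degree sequences, and we measure the cost of such a subgraph $G$ by its excess $e(G)-\Delta v(G)/2$. A single union bound then covers all densities.
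\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Setup and main result}
Let $\G=\G_n^d$ be a uniformly random $d$-regular graph on $[n]=\{1,\dots,n\}$, where $nd$ is even, and put $p:=d/n$. Fix a graph $H$ with $v_H$ vertices and $e_H$ edges. A \emph{copy} of $H$ in a graph $G$ is an injective map $V(H)\to V(G)$ that sends edges to edges, and $N(H,G)$ is the number of copies. For $\delta>0$ we study the event
\[
\UT:=\big\{N(H,\G)\geq(1+\delta)n^{v_H}p^{e_H}\big\}.
\]
Our purpose is to give a simpler proof of the following theorem of Basak and Karmakar \cite[Theorem 1.1]{BK}.

\begin{theorem}[Localized regime]\label{thm:main}
Fix $\delta>0$ and a connected $\Delta$-regular graph $H$, where $\Delta\geq2$. If $p\ll1$ and $np^{\Delta/2}\gg(\log n)^{1/(v_H-2)}$, then
\[
\lim_{n\to\infty}\frac{-\log\P(\UT)}{n^2p^\Delta\log(1/p)}=\Psi(\delta):=\frac12
\begin{cases}
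\lfloor\delta\rfloor+\{\delta\}^{2/v_H}&\text{if }\Delta=2,\\
\delta^{2/v_H}&\text{if }\Delta\geq3.
\end{cases}
\]
\end{theorem}

Here $\{\delta\}=\delta-\lfloor\delta\rfloor$. In both cases $\Psi$ is continuous and increasing on $[0,\infty)$. The only external results used in the proof are H\"older's inequality and the existence of a perfect matching in a regular bipartite graph. The paper \cite{BK} also treats the Poisson regime and the structure of $\G$ conditioned on $\UT$. Those are separate theorems, and we do not revisit them.

\subsection{Background and related results}
For the Erd\H{o}s--R\'enyi graph, sharp upper tail asymptotics at polynomially small densities begin with Chatterjee and Dembo \cite{CD}. Harel, Mousset and Samotij \cite{HMS} adapted the moment method of Janson, Oleszkiewicz and Ruci\'nski \cite{JOR} and reduced the problem to a union bound over certain small subgraphs, called cores. Basak and Basu \cite{BB} carried out this union bound for every connected regular $H$ in the full localized regime. Related work concerns regular $H$ at the appearance threshold \cite{BRC} and irregular $H$ \cite{CHMS}, where the entropy of the vertex set of a core affects the rate.

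For random regular graphs, the rate $\Psi$ was found by Bhattacharya and Dembo \cite{BD} in a narrower range of densities; see Gunby \cite{Gunby} for more general $H$. The proof of Theorem \ref{thm:main} in \cite{BK}, the only one we know, builds on \cite{BB,HMS} and imports several of their lemmas. It splits the range of $p$ into three parts, counts cores by a dyadic decomposition, and in the sparser parts passes to a second class of strong cores. For bipartite $H$ it also decomposes each strong core along a sequence of degree thresholds. None of these steps is needed below.

\subsection{Notational conventions}
We write $a_n\ll b_n$ for $a_n=o(b_n)$, and all statements are for large $n$. Throughout,
\[
h:=v_H\geq3,\qquad s:=np^{\Delta/2},\qquad L:=\log(1/p).
\]
Thus $n^{v_H}p^{e_H}=s^h$, and the speed in Theorem \ref{thm:main} is $s^2L$. Since $L\leq\log n$ and $p^{\Delta-1}L\to0$, the hypotheses give
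\begin{equation}\label{eq:regime}
s\to\infty,\qquad L\to\infty,\qquad s\leq d,\qquad L\ll s^{h-2},\qquad s^2L\ll nd.
\end{equation}
A graph $G\subseteq K_n$ is identified with its edge set. We write $V(G)$ for its set of non-isolated vertices, $v(G)=|V(G)|$, and $e(G)$ for its number of edges. The degree of $u$ in the deterministic graph under discussion is $d_u$. The \emph{excess} of $G$ is
\[
\xi(G):=e(G)-\frac\Delta2v(G)=\frac12\sum_{u\in V(G)}(d_u-\Delta).
\]
Implicit constants may depend on $H$, $\delta$ and other fixed parameters. Error terms are uniform over the graphs considered.

\subsection{Outline of the proof}
The lower bound comes from planting cliques, as in \cite{BD,BK}. For the upper bound we reduce to cores, as in \cite{HMS}. The simplification lies in the next two steps.

First, we count cores by degree sequence. The pairing model \cite{Bol} and the identity $\prod_ud_u^{d_u}=\prod_{uv\in G}d_ud_v$ show that the number of graphs with the same degree sequence as a given $m$-edge graph $G$ is at most
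\[
\prod_{uv\in G}\frac{2\ee^2m}{d_ud_v}.
\]
In a core each factor is at most a power of $L$, which is negligible against $1/p$. So only the choice of the vertex set matters, and the expected number of cores with a given excess $\xi$ is at most about $p^{\xi}$, at every density.

Second, we prove that every core has excess at least about $\Psi(\delta)s^2$. For bipartite $H$, the difficult case in \cite{BB,BK}, this follows from one count along a perfect matching of $H$, with no decomposition of the core.

Several ingredients are borrowed, although we prove them all. Lemma \ref{lem:switch} is a weak form of a theorem of Gao \cite{Gao}, proved by switchings as in \cite{KSV}. Finner's inequality \cite{Fin} was brought to upper tail problems in \cite{LZ}. The lower bound on degree products in a core comes from \cite{HMS}, and its derivation from Finner's inequality from \cite{BRC}. Versions of Lemma \ref{lem:excess}(a) appear in \cite{BRC} and \cite[Section 5.2]{BK}. In Lemma \ref{lem:excess}(b) we use two ideas of \cite{BB}: degree products are of order $s^2$ on the edges that matter, and injectivity saves $\Delta-1$ choices at a vertex of low degree. The eigenvalue bound for cycles follows \cite{BD,BK}.

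\subsection*{Organization of the paper}
Section \ref{sec:switch} estimates conditional edge probabilities. Sections \ref{sec:lower} and \ref{sec:upper} bound $\P(\UT)$ from below and from above, and together prove Theorem \ref{thm:main}.

\section{Near independence of edges}\label{sec:switch}

\begin{lemma}\label{lem:switch}
Let $F\subseteq K_n$ satisfy $e(F)=o(nd)$ and $\P(F\subseteq\G)>0$, and let $uv\in K_n\setminus F$. Then, with degrees taken in $F$,
\[
\P(uv\in\G\mid F\subseteq\G)=(1+o(1))\,p\Big(1-\frac{d_u}d\Big)\Big(1-\frac{d_v}d\Big).
\]
\end{lemma}

\begin{proof}
Split the $d$-regular graphs containing $F$ into the family $\mathcal A$ of those that contain $uv$ and the family $\mathcal B$ of the others. Let $\Sigma$ be the number of tuples $(A,B,x,y,z,w)$ such that $B\in\mathcal B$ arises from $A\in\mathcal A$ by deleting three edges $uv,yw,zx$ and inserting three new edges $ux,vy,wz$.

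Write $\Gamma(\cdot)$ for closed neighbourhoods. In a graph of $\mathcal A\cup\mathcal B$, any two closed neighbourhoods are avoided by at least
\[
T:=nd-2e(F)-4d(d+1)=(1-o(1))nd
\]
oriented edges outside $F$.

Given $A$, we obtain a valid tuple by choosing $yw\in A\setminus F$ avoiding $\Gamma(u)\cup\Gamma(v)$, and then $zx\in A\setminus F$ avoiding $\Gamma(u)\cup\Gamma(w)$. Hence $T^2|\mathcal A|\leq\Sigma\leq(nd)^2|\mathcal A|$.

Given $B$, there are $q:=(d-d_u)(d-d_v)$ choices of $ux,vy\in B\setminus F$, where $x=y$ is allowed. Every $wz\in B\setminus F$ avoiding $\Gamma(x)\cup\Gamma(y)$ then gives a valid tuple. Hence $qT|\mathcal B|\leq\Sigma\leq qnd|\mathcal B|$.

It follows that $|\mathcal A|=(1+o(1))\frac q{nd}|\mathcal B|$. Since $q/(nd)\leq p=o(1)$, the lemma follows.
\end{proof}

Adding edges one at a time, we see that for $F$ as above and any $I\subseteq K_n$ with $e(I)=o(nd)$,
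\begin{equation}\label{eq:prob}
\P(I\subseteq\G\mid F\subseteq\G)\leq\big((1+o(1))p\big)^{e(I\setminus F)}.
\end{equation}

\section{The lower bound}\label{sec:lower}

\begin{proposition}\label{prop:lower}
In the setting of Theorem \ref{thm:main}, $\P(\UT)\geq\exp\big(-(\Psi(\delta)+o(1))s^2L\big)$.
\end{proposition}

\begin{proof}
Fix $\beta>\delta$. If $\Delta\geq3$, let $F$ be a clique on $\lfloor\beta^{1/h}s\rfloor=o(d)$ vertices. If $\Delta=2$, so that $s=d$, let $F$ be a vertex-disjoint union of $\lfloor\beta\rfloor$ cliques on $d$ vertices and one clique on $\lfloor\{\beta\}^{1/h}d\rfloor$ vertices. In both cases $F$ has maximum degree less than $d$, and
\[
v(F)=o(n),\qquad e(F)=(\Psi(\beta)+o(1))s^2,\qquad N(H,F)=(\beta+o(1))s^h.
\]
For $j\leq d$ we have $\prod_{i=0}^{j-1}(1-i/d)\geq(d!/d^d)^{j/d}\geq\ee^{-j}$. Applying Lemma \ref{lem:switch} to the edges of $F$ in turn, we get
\[
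\P(F\subseteq\G)\geq\big((1-o(1))\ee^{-2}p\big)^{e(F)}=\exp\big(-(\Psi(\beta)+o(1))s^2L\big).
\]

Now condition on $F\subseteq\G$, and let $Y$ count the copies of $H$ in $\G$ that avoid $V(F)$. By Lemma \ref{lem:switch} and $d\to\infty$, any given $j=O(1)$ edges avoiding $V(F)$ are present with probability $(1+o(1))p^j$. So $\E Y=(1+o(1))s^h$. Two copies with $i$ common vertices have at most $\Delta i/2$ common edges, whence
\[
\E Y^2\leq(1+o(1))s^{2h}+\sum_{i=1}^hO(s^{2h-i})=(1+o(1))s^{2h}.
\]
By Chebyshev's inequality, with conditional probability $1-o(1)$ we have $N(H,\G)\geq Y+N(H,F)\geq(1+\delta)s^h$. Letting $\beta\downarrow\delta$ finishes the proof.
\end{proof}

\section{The upper bound}\label{sec:upper}

\begin{proposition}\label{prop:upper}
In the setting of Theorem \ref{thm:main}, $\P(\UT)\leq\exp\big(-(\Psi(\delta)-o(1))s^2L\big)$.
\end{proposition}

Fix $\eps\in(0,\delta/2)$ and put $\gamma:=\delta-2\eps$. Let $M:=Cs^2L$, where the constant $C=C(H,\delta,\eps)$ is chosen in Lemma \ref{lem:reduce}. By \eqref{eq:regime}, $M=o(nd)$ and $s^h/M\to\infty$.

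\begin{definition}[Core]
A graph $G\subseteq K_n$ of maximum degree at most $d$ is a \emph{core} if
\begin{itemize}
\item[(C1)] $N(H,G)\geq\gamma s^h$;
\item[(C2)] $e(G)\leq M$;
\item[(C3)] every edge of $G$ lies in at least $\eps s^h/M$ copies of $H$ in $G$.
\end{itemize}
\end{definition}

The proposition rests on three lemmas.

\begin{lemma}\label{lem:reduce}
If $C$ is large enough, then $\P\big(\UT\cap\{\G\text{ contains no core}\}\big)\leq\exp(-\Psi(\delta)s^2L)$.
\end{lemma}

\begin{lemma}\label{lem:count}
There is a constant $C'$ such that, for all $m$ and $\nu$, the number of cores with $m$ edges and $\nu$ vertices is at most $\binom n\nu(C'L^h)^m$.
\end{lemma}

\begin{lemma}\label{lem:excess}
Every core $G$ satisfies
\begin{itemize}
\item[(a)] $e(G)\leq(\Delta+1)(\Delta^h+1)\,\xi(G)$;
\item[(b)] $\xi(G)\geq(\Psi(\gamma)-o(1))s^2$.
\end{itemize}
\end{lemma}

We first deduce the proposition and then prove the lemmas.

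\begin{proof}[Proof of Proposition \ref{prop:upper}]
Suppose that some core has $m$ edges and $\nu$ vertices, and let $\xi=m-\Delta\nu/2$. Since $n=sp^{-\Delta/2}$,
\[
\binom n\nu p^m\leq\frac{s^\nu}{\nu!}\,p^\xi\leq\ee^sp^\xi.
\]
By \eqref{eq:prob} and Lemma \ref{lem:count}, the expected number of such cores in $\G$ is at most
\[
\binom n\nu(C'L^h)^m(2p)^m\leq\exp\big(s+O(m\log L)-\xi L\big).
\]
Lemma \ref{lem:excess}(a) gives $m\log L=o(\xi L)$. By Lemma \ref{lem:excess}(b), the last display is therefore at most $\exp(-(\Psi(\gamma)-o(1))s^2L)$. There are at most $2M^2=\exp(o(s^2L))$ pairs $(m,\nu)$, so a bound of the same form holds for the probability that $\G$ contains a core. Add the bound of Lemma \ref{lem:reduce} and let $\eps\downarrow0$.
\end{proof}

\subsection{Consequences of H\"older's inequality}
We use the following case of Finner's inequality \cite{Fin}. Let $S_1,\dots,S_r$ be subsets of a finite set $S$ that cover each element exactly $\Delta$ times, and let $f_i\colon[n]^{S_i}\to[0,\infty)$. Then
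\begin{equation}\label{eq:finner}
\sum_{x\in[n]^S}\prod_{i=1}^rf_i(x|_{S_i})\leq\prod_{i=1}^r\Big(\sum_{y\in[n]^{S_i}}f_i(y)^\Delta\Big)^{1/\Delta}.
\end{equation}
To prove it, sum over one coordinate, apply H\"older's inequality to the $\Delta$ factors that involve this coordinate, and induct on $|S|$.

For $J\subseteq E(H)$, let $N_J(G)$ be the number of injections $V(H)\to[n]$ that send every edge of $J$ to an edge of $G$.

\begin{lemma}\label{lem:holder}
Let $G\subseteq K_n$ have $m$ edges.
\begin{itemize}
\item[(i)] We have $N(H,G)\leq(2m)^{h/2}$. For $B\subseteq G$, at most $e_H(2e(B))^{1/\Delta}(2m)^{h/2-1/\Delta}$ copies of $H$ in $G$ use an edge of $B$.
\item[(ii)] An edge $uv\in G$ lies in at most $2e_H(2m)^{h/2-1}\big(\frac{d_ud_v}{2m}\big)^{1-1/\Delta}$ copies of $H$ in $G$.
\item[(iii)] If $G$ has maximum degree at most $d$ and $\emptyset\neq J\subsetneq E(H)$, then $N_J(G)\leq p^{1/\Delta}n^h(2m/n^2)^{|J|/\Delta}$.
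\end{itemize}
\end{lemma}

\begin{proof}
(i) Apply \eqref{eq:finner} with one variable for each vertex of $H$ and the adjacency function of $G$ on each edge of $H$. Each of the $e_H=\Delta h/2$ factors contributes $(2m)^{1/\Delta}$. For the second claim, choose an edge of $H$ and place the adjacency function of $B$ on it instead.

(ii) Choose the oriented edge of $H$ that is sent to $(u,v)$, and apply \eqref{eq:finner} to the other $h-2$ variables. There are $\Delta-1$ factors contributing $d_u^{1/\Delta}$ each, $\Delta-1$ contributing $d_v^{1/\Delta}$ each, and $e_H-2\Delta+1$ contributing $(2m)^{1/\Delta}$ each.

(iii) As $H$ is connected, some vertex $a$ has degree $j\in\{1,\dots,\Delta-1\}$ in $J$. Given the images $x_c$ of all vertices $c\neq a$, the number of possible images of $a$ is at most
\[
\min_{b:\,ab\in J}d_{x_b}\leq d^{\,1-j/\Delta}\prod_{b:\,ab\in J}d_{x_b}^{1/\Delta}.
\]
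Now sum over $(x_c)_{c\neq a}$ using \eqref{eq:finner}. The factors are the $j$ functions $d_{x_b}^{1/\Delta}$, the adjacency functions on the other $|J|-j$ edges of $J$, and, for each $c\neq a$, the constant function $1$ of $x_c$ repeated $\Delta-\deg_J(c)$ times. The factors of the first two kinds contribute $(2m)^{1/\Delta}$ each. The $\Delta h-2|J|-(\Delta-j)$ constant factors contribute $n^{1/\Delta}$ each. Hence $N_J(G)\leq(d/n)^{1-j/\Delta}n^h(2m/n^2)^{|J|/\Delta}$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:reduce}}
Call a graph $F$ \emph{poor} if $N(H,F)<(\delta-\eps)s^h$, and let $\mathcal N$ be the event that $\G$ contains no core. On $\mathcal N$, every $F\subseteq\G$ with $e(F)\leq M$ is poor. Indeed, from a counterexample we could repeatedly delete an edge lying in fewer than $\eps s^h/M$ of the remaining copies. At most $\eps s^h$ copies would be lost, and a core would remain.

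Let $F$ be poor, with $e(F)\leq M$ and $\P(F\subseteq\G)>0$. Classify the copies $\phi$ of $H$ in $K_n$ by the set $J$ of edges that they send into $F$. We have $2e(F)/n^2\leq2Cp^\Delta L$, so \eqref{eq:prob} and Lemma \ref{lem:holder}(iii) give
\begin{align}
\sum_\phi\P\big(\phi(H)\subseteq\G\mid F\subseteq\G\big)
&\leq(1+o(1))\sum_{J\subseteq E(H)}N_J(F)\,p^{e_H-|J|}\notag\\
&\leq(1+o(1))\Big(s^h+N(H,F)+O\big(p^{1/\Delta}L^{h/2}s^h\big)\Big)\notag\\
&\leq(1+\delta-\eps/2)s^h.\label{eq:step}
\end{align}

Let $k:=\lfloor M/e_H\rfloor$. For $0\leq j\leq k$, let $W_j$ be the expected number of $j$-tuples of copies of $H$ in $\G$ whose union is poor. Subgraphs of poor graphs are poor, so \eqref{eq:step} gives $W_{j+1}\leq(1+\delta-\eps/2)s^hW_j$ for $j<k$. Also $W_0=1$. On $\mathcal N$ the union of any $k$ copies in $\G$ is poor, and so $\E[N(H,\G)^k\mathbf 1_{\mathcal N}]\leq W_k$. By Markov's inequality,
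\[
\P(\UT\cap\mathcal N)\leq\Big(\frac{1+\delta-\eps/2}{1+\delta}\Big)^k.
\]
This is at most $\exp(-\Psi(\delta)s^2L)$ when $C$ is large enough.\qed

\subsection{Proof of Lemma \ref{lem:count}}
Let $G$ be a core with $m$ edges, and let $uv\in G$. By (C2), (C3) and Lemma \ref{lem:holder}(ii),
\[
\Big(\frac{2m}{d_ud_v}\Big)^{1-1/\Delta}\leq\frac{2e_H(2M)^{h/2-1}M}{\eps s^h}=O(L^{h/2}).
\]
Since $1-1/\Delta\geq1/2$, we obtain $2m/(d_ud_v)\leq C''L^h$ for a constant $C''$.

Give each vertex $u$ a set of $d_u$ half-edges. There are at most $(2m)^m$ pairings of the half-edges, and each simple graph with the degrees of $G$ arises from exactly $\prod_ud_u!$ of them. As $j!\geq(j/\ee)^j$, the number of such graphs is at most
\[
\frac{(2m)^m}{\prod_ud_u!}\leq\frac{(2\ee^2m)^m}{\prod_{u\in V(G)}d_u^{d_u}}=\prod_{uv\in G}\frac{2\ee^2m}{d_ud_v}\leq(\ee^2C''L^h)^m.
\]
Finally, the degree sequence is determined by a set of $\nu$ vertices and a composition of $2m$. So there are at most $\binom n\nu4^m$ degree sequences, and we may take $C'=4\ee^2C''$.\qed

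\subsection{Proof of Lemma \ref{lem:excess}}
Let $m=e(G)$ and $\xi=\xi(G)$. By (C3), every vertex of $V(G)$ lies in a copy of $H$, and so has degree at least $\Delta$.

\begin{proof}[Proof of (a)]
Call a vertex \emph{heavy} if its degree exceeds $\Delta$. A copy of $H$ without heavy vertices would be a connected component of $G$. Its edges would then lie in at most $h!$ copies, contradicting (C3) because $s^h/M\to\infty$. So every vertex of degree $\Delta$ can be reached from a heavy vertex by a path with at most $h-1$ edges, all of whose later vertices have degree $\Delta$. At most $d_u\Delta^{h-1}$ such paths start at a heavy vertex $u$. Since $d_u\leq(\Delta+1)(d_u-\Delta)$ for heavy $u$,
\[
2m=\sum_ud_u\leq(1+\Delta^h)\sum_{u\text{ heavy}}d_u\leq(1+\Delta^h)(\Delta+1)\,2\xi.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (b)]
We may assume that $\xi\leq\Psi(\gamma)s^2$. Then $m=O(s^2)$ by part (a).

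Put $R:=\log s$. Call an edge $uv\in G$ \emph{balanced} if $s^2/R\leq d_ud_v\leq Rs^2$, and call a copy of $H$ balanced if all its edges are. By Lemma \ref{lem:holder}(ii), the edges with $d_ud_v<s^2/R$ lie in $O(s^hR^{-1/2})$ copies in total. Since $\sum_{u,v}d_ud_v=(2m)^2$, only $O(s^2/R)$ edges have $d_ud_v>Rs^2$. By Lemma \ref{lem:holder}(i), these lie in $O(s^hR^{-1/\Delta})$ copies. So, by (C1), the number $N'$ of balanced copies satisfies
\begin{equation}\label{eq:balanced}
N'\geq(\gamma-o(1))s^h.
\end{equation}

Let $U:=\{u:d_u\geq sR^{-2h}\}$, so that $|U|\leq2mR^{2h}/s=o(s^2)$. Define
\[
D:=\sum_{u\in U}d_u,\qquad Z:=D+\sum_{w\in V(G)\setminus U}(d_w-\Delta)=2\xi+\Delta|U|=2\xi+o(s^2).
\]
Note that $2e(G[U])\leq D\leq Z$. In view of \eqref{eq:balanced}, it suffices to show that
\begin{equation}\label{eq:goal}
Z\geq2\Psi(N'/s^h)\,s^2.
\end{equation}
For $\Delta\geq3$ this says that $N'\leq Z^{h/2}$. We use the following observation.
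\begin{itemize}
\item[($*$)] Let $\phi$ be a balanced copy and let $ab\in E(H)$ satisfy $d_{\phi(a)}\geq d_{\phi(b)}$. Then $\phi(c)\in U$ for every vertex $c$ joined to $a$ by a walk of even length in $H$.
\end{itemize}
Indeed, $d_{\phi(a)}\geq sR^{-1/2}$, and two steps along balanced edges decrease the degree by a factor of at most $R^2$. A shortest even walk from $a$ to $c$ visits each vertex at most once with each parity, so it has at most $2h-2$ steps. This gives $d_{\phi(c)}\geq sR^{-2h}$.

\smallskip
\noindent\emph{Case 1: $\Delta\geq3$ and $H$ is not bipartite.}
Any two vertices of $H$ are joined by an even walk. By ($*$), all balanced copies lie in $G[U]$, and Lemma \ref{lem:holder}(i) gives $N'\leq(2e(G[U]))^{h/2}\leq Z^{h/2}$.

\smallskip
\noindent\emph{Case 2: $\Delta\geq3$ and $H$ is bipartite.}
Let $a_1b_1,\dots,a_tb_t$ be a perfect matching of $H$, where $t=h/2$ and the colour classes are $\{a_i\}$ and $\{b_i\}$. Let $\phi$ be a balanced copy. By ($*$), whichever of $a_1,b_1$ has the image of larger degree (either one, in a tie) has its whole colour class mapped into $U$. Once we know which class this is, there are at most $D^{t-1}$ choices for the images of the other $t-1$ matching edges.

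It follows that at most $2e(G[U])D^{t-1}$ balanced copies map both $a_1$ and $b_1$ into $U$.

Every other balanced copy maps exactly one of $a_1,b_1$ to a vertex $w\in V(G)\setminus U$. Fix $w$ and let $k_w\leq d_w$ be its number of neighbours in $U$. Suppose that $\phi(b_1)=w$, so that all $a_i$ are mapped into $U$. Choose the images of the other $t-1$ matching edges first. The $\Delta-1$ neighbours of $b_1$ other than $a_1$ now occupy distinct neighbours of $w$ in $U$. This leaves at most $(k_w-\Delta+1)_+$ choices for $\phi(a_1)$. The case $\phi(a_1)=w$ is symmetric. Since $\Delta\geq2$ and $d_w\geq\max\{k_w,\Delta\}$, we have
\[
2(k_w-\Delta+1)_+\leq k_w+d_w-\Delta.
\]
Summing over $w\in V(G)\setminus U$ and using $2e(G[U])+\sum_wk_w=D$, we obtain
\[
N'\leq D^{t-1}\Big(2e(G[U])+\sum_w(k_w+d_w-\Delta)\Big)=D^{t-1}Z\leq Z^{h/2}.
\]

\smallskip
\noindent\emph{Case 3: $\Delta=2$.}
Now $H$ is the cycle of length $h$, and $s=d$. As all degrees are at most $d$, both ends of a balanced edge have degree at least $s/R$. So all balanced copies lie in $G[U]$. Let $\lambda_i\in[-d,d]$ be the adjacency eigenvalues of $G[U]$, and put $y_i:=|\lambda_i/d|^h\in[0,1]$. Then
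\[
N'\leq\sum_i\lambda_i^h\leq s^h\sum_iy_i,\qquad Z\geq2e(G[U])=\sum_i\lambda_i^2=s^2\sum_iy_i^{2/h}.
\]
If two of the $y_i$ lie in $(0,1)$, move them apart, keeping their sum fixed, until one of them reaches $0$ or $1$. By concavity this does not increase $\sum_iy_i^{2/h}$. Repeating until at most one $y_i$ lies in $(0,1)$ shows that $\sum_iy_i^{2/h}\geq2\Psi(\sum_iy_i)$. This gives \eqref{eq:goal} and completes the proof.
\end{proof}

\begin{remark}[The Erd\H{o}s--R\'enyi graph]
Besides Lemma \ref{lem:switch}, the upper bound uses the constraint on degrees only in Lemma \ref{lem:holder}(iii) and in Case 3. Suppose that $np^\Delta L^{e_H+1}\to0$. Then the trivial degree bound $M$ can replace $d$ in Lemma \ref{lem:holder}(iii), and the error term in \eqref{eq:step} remains $o(s^h)$. Moreover, Cases 1 and 2 are valid for $\Delta=2$. In this range the same argument therefore recovers the theorem of Basak and Basu \cite{BB} for the Erd\H{o}s--R\'enyi graph, with rate $\delta^{2/h}/2$ for all $\Delta\geq2$.
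\end{remark}

\end{document}
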